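\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mfix}{\mathsf{mfix}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\ret}{\mathsf{return}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\body}{\mathsf{body}}
\newcommand{\knot}{\mathsf{knot}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Value Recursion versus Continuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Value recursion lets a computation with effects refer to its own result without repeating the effects.
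Erk\"ok and Launchbury axiomatized it for monads, and operators satisfying their laws are known for exceptions, lists, state, and output.
The existence of an operator for continuations has been in question since 2002.
We prove that there is none: two of the laws, purity and left shrinking, force all elements of the answer type to be equal.
The proof is equational and makes no assumption on how the operator is defined.
For domains we determine exactly the pairs of answer type and value type for which an operator exists.
We also show that the Hoare, Plotkin, and probabilistic powerdomains have no value recursion, in contrast with the Smyth powerdomain.
Finally, we give a general criterion: a monad on sets that preserves weak pullbacks has value recursion at all finite pointed posets if and only if it preserves pullbacks of finite sets.
\end{abstract}

\section{Introduction}

Lazy functional languages allow recursive definitions of data as well as of functions, and they describe computational effects by monads \cite{moggi}.
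The two features do not combine automatically.
If $T$ is a monad and $f\colon A\rightarrow TA$, the ordinary fixed point of $\lambda m.\,m\bind f$ performs the effects of $f$ again at each unfolding.
To build a cyclic structure, or a circuit with feedback, we want the effects to happen once and the recursion to concern the value alone.

Erk\"ok and Launchbury \cite{el,erkok} specified this behavior by equations for an operator
$$
\mfix\colon (A\rightarrow TA)\rightarrow TA.
$$
Two of their equations concern us.
{\em Purity\/} says that, in the absence of effects, $\mfix$ is the usual fixed point.
{\em Left shrinking\/} says that an initial computation that does not mention the recursive variable may be moved out of the recursion.
Both are among the laws of the Haskell class {\tt MonadFix} \cite{base}.
Benton and Hyland \cite{bh} studied related axioms for traces on premonoidal categories.

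Operators have been found one monad at a time.
The conspicuous gap is the continuation monad with answer type $R$,
$$
K_R A = (A\rightarrow R)\rightarrow R.
$$
Erk\"ok found no operator for it and argued that none should be expected \cite[Chapter 5]{erkok}.
Yakeley \cite{yakeley} asked whether any useful monad has both value recursion and first-class continuations.

Several authors have examined particular implementations.
Bawden \cite{bawden} observed that, in Scheme, re-entering the continuation of a recursive binding reveals the assignment by which the binding is implemented;
Friedman and Sabry \cite{fs} studied this form of recursion as an effect in its own right;
Carlsson \cite{carlsson} defined an operator for continuations over a monad with references, for which left shrinking fails;
Moggi and Sabry \cite{ms} gave an operational semantics of value recursion that is uniform in the monad, and showed by an example that it invalidates left shrinking for continuations.
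The last result is the closest to ours.
Its authors present it as evidence that the law is problematic in the presence of continuations.

A counterexample for one implementation leaves room for a better implementation.
An argument from the polymorphic type of $\mfix$ leaves room for operators that exploit a specific answer type, or that exist in a model without being programmable.
We exclude all of these by arguing from the laws alone.

Suppose that $f$ first performs a computation that chooses a pure function, and then applies that function to the recursive variable.
The two laws dictate the value of $(\mfix\ f)$: make the same choice and return the fixed point of the chosen function.
But one and the same $f$ may be presented in this way by two different choices, and nothing guarantees that they dictate the same value.

\begin{thm}
There is no value recursion operator for continuations with Boolean answers.
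\end{thm}
\begin{proof}
We sketch the argument here; the complete calculation, for an arbitrary answer type, is in Theorem \ref{thm:collapse}.
Take pairs of Booleans as values and put
$$
f\ x = \lambda c.\,c\ \pair{\mathsf{true}}{c\ \pair{\mathsf{false}}{\fst\ x}}.
$$
This computation invokes its continuation twice.
We can read the occurrence of $x$ as referring to the value passed by the outer invocation, or to the value passed by the inner one.
Each reading is justified by an instance of left shrinking.
Under the first, $(\mfix\ f\ \snd)$ is $\mathsf{true}$; under the second it is $\mathsf{false}$.
\end{proof}

The remaining sections develop this observation and determine how far it reaches.
Section \ref{sec:laws} recalls the laws and derives the values that they force.
Section \ref{sec:cont} proves the main result, Theorem \ref{thm:collapse}, and extends it to monads built on top of continuations.
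Section \ref{sec:domains} treats continuations and powerdomains over domains.
Section \ref{sec:pullbacks} shows that, for a large class of monads on sets and for finite value types, the ambiguity just described is the only obstacle to value recursion.

\section{Monads and value recursion}\label{sec:laws}

We work in a typed $\lambda$-calculus with function and product types, and possibly with further types and constants.
Equality is any congruence on terms that is closed under substitution and contains
$$
(\lambda x.M)\ N = M[N/x],\qquad \fst\ \pair{M}{N}=M,\qquad \snd\ \pair{M}{N}=N.
$$
We assume a term $\fix\colon (A\rightarrow A)\rightarrow A$ at each type, with $\fix\ h = h\ (\fix\ h)$.
One example is a call-by-name language modulo contextual equivalence.
Another is the internal language of pointed directed complete partial orders, with $\fix$ the least fixed point.

A monad $T$ is given by terms $\ret\colon A\rightarrow TA$ and $\bind\colon TB\rightarrow (B\rightarrow TA)\rightarrow TA$.
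For $g\colon B\rightarrow A$ and $a\colon TB$ we write
$$
\map\ g\ a = a\bind \lambda y.\,\ret\ (g\ y).
$$

\begin{defi}\label{def:mfix}
A {\em value recursion operator\/} for $T$ at the type $A$ is a term $\mfix\colon (A\rightarrow TA)\rightarrow TA$ satisfying the following laws.
\begin{description}
\item[Purity] For $h\colon A\rightarrow A$,
$$
\mfix\ (\lambda x.\,\ret\ (h\ x)) = \ret\ (\fix\ h).
$$
\item[Left shrinking] For $a\colon TB$ and $f\colon A\rightarrow B\rightarrow TA$,
$$
\mfix\ (\lambda x.\,a\bind \lambda y.\,f\ x\ y) = a\bind \lambda y.\,\mfix\ (\lambda x.\,f\ x\ y).
$$
\end{description}
The variables $x$ and $y$ are not free in $h$, $a$, and $f$.
\end{defi}

Erk\"ok also requires strictness, and the Haskell class has two more laws, nesting and sliding.
Leaving them out makes the negative results stronger.
We come back to them in Theorem \ref{thm:smyth}.

\begin{defi}
Let $a\colon TB$ and $h\colon B\rightarrow A\rightarrow A$.
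We define
$$
\begin{array}{ll}
\body(a,h) = \lambda x.\,\map\ (\lambda y.\,h\ y\ x)\ a & \colon A\rightarrow TA,\\
\knot(a,h) = \map\ (\lambda y.\,\fix\ (h\ y))\ a & \colon TA.
\end{array}
$$
\end{defi}

Think of $h$ as a family of pure functions and of $a$ as a computation that selects one of them.

\begin{lem}\label{lem:forced}
If $\mfix$ is a value recursion operator at $A$, then
$$
\mfix\ (\body(a,h)) = \knot(a,h).
$$
Consequently, $\body(a,h)=\body(a',h)$ implies $\knot(a,h)=\knot(a',h)$.
\end{lem}
\begin{proof}
We apply left shrinking and then purity:
\begin{align*}
\mfix\ (\lambda x.\,a\bind\lambda y.\,\ret\ (h\ y\ x))
 &= a\bind\lambda y.\,\mfix\ (\lambda x.\,\ret\ (h\ y\ x))\\
 &= a\bind\lambda y.\,\ret\ (\fix\ (h\ y)).\qedhere
\end{align*}
\end{proof}

In a model whose morphisms are functions, the laws can be read pointwise, with $\mfix$ an arbitrary function on the set of morphisms from $A$ to $TA$.
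The lemma holds under this reading with the same proof.
Our negative results for such models therefore assume neither continuity of $\mfix$ nor uniformity in $A$.

\section{Continuations}\label{sec:cont}

The operations of the continuation monad $K_R$ are
$$
\ret\ x=\lambda c.\,c\ x,\qquad a\bind f=\lambda c.\,a\ (\lambda y.\,f\ y\ c).
$$
It follows that $\map\ g\ a=\lambda c.\,a\ (\lambda y.\,c\ (g\ y))$.

\begin{thm}\label{thm:collapse}
If $K_R$ has a value recursion operator at $R\times R$, then $u=v$ for all terms $u,v\colon R$.
\end{thm}
\begin{proof}
Put $A=R\times R$ and $B=R\times(R\rightarrow R)$.
We use the family
$$
\begin{array}{l}
h\colon B\rightarrow A\rightarrow A\\
h\ y\ x=\pair{\fst\ y}{\snd\ y\ (\fst\ x)}.
\end{array}
$$
Thus $h\ \pair{r}{g}\ x=\pair{r}{g\ (\fst\ x)}$.
The first component does not depend on $x$, so two unfoldings of $\fix$ give
$$
\fix\ (h\ \pair{r}{g})=\pair{r}{g\ r}.
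$$

Consider the following elements of $K_RB$, which differ only in the last variable:
$$
\begin{array}{l}
a_1=\lambda k.\,k\ \pair{u}{\lambda r.\,k\ \pair{v}{\lambda s.\,r}},\\
a_2=\lambda k.\,k\ \pair{u}{\lambda r.\,k\ \pair{v}{\lambda s.\,s}}.
\end{array}
$$

To compute $(\body(a_i,h)\ x\ c)$ we substitute for $k$ the function $\lambda y.\,c\ (h\ y\ x)$.
It sends a pair $\pair{w}{g}$ to $c\ \pair{w}{g\ (\fst\ x)}$.
The outer call of $k$ therefore instantiates $r$ with $(\fst\ x)$, and the inner call instantiates $s$ with the same term.
We obtain
$$
\body(a_1,h)=\lambda x.\lambda c.\,c\ \pair{u}{c\ \pair{v}{\fst\ x}}=\body(a_2,h).
$$

To compute $(\knot(a_i,h)\ c)$ we substitute for $k$ the function $\lambda y.\,c\ (\fix\ (h\ y))$.
It sends $\pair{w}{g}$ to $c\ \pair{w}{g\ w}$.
This time the outer call instantiates $r$ with $u$, while the inner call instantiates $s$ with $v$:
$$
\begin{array}{l}
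\knot(a_1,h)=\lambda c.\,c\ \pair{u}{c\ \pair{v}{u}},\\
\knot(a_2,h)=\lambda c.\,c\ \pair{u}{c\ \pair{v}{v}}.
\end{array}
$$
By Lemma \ref{lem:forced} these two terms are equal.
Applied to the continuation $\snd\colon A\rightarrow R$, the first gives $u$ and the second gives $v$.
\end{proof}

The proof uses no $\eta$-law and no property of undefined elements, so it is not affected by lifted products or function types.
Note also that purity is needed only for the functions $(h\ y)$, whose unique fixed point is $\pair{\fst\ y}{\snd\ y\ (\fst\ y)}$.
If we postulate purity just for these functions, with this explicit value, the argument goes through in a total language with no $\fix$ at all.

\begin{cor}
In a cartesian closed category with fixed point combinators, $K_R$ has value recursion at all objects if and only if $R$ is terminal.
\end{cor}
\begin{proof}
Take for $u$ and $v$ two distinct variables.
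The theorem says that the two projections from $R\times R$ to $R$ coincide, so every object has at most one morphism to $R$.
It has at least one, because $\fix\ (\lambda r.r)$ is a global element of $R$.
Conversely, if $R$ is terminal then so is $K_RA$, and the laws hold trivially.
\end{proof}

The continuation transformer applied to a monad $M$ yields $K_{MR}$.
The theorem covers it, whatever effects $M$ provides.
Adding effects on the outside does not help either, because the condition of Lemma \ref{lem:forced} mentions only $\map$.

\begin{cor}\label{cor:embed}
Let $T$ be a monad, and let $\iota_X\colon K_RX\rightarrow TX$ be terms such that $\iota\ (\map\ g\ a)=\map\ g\ (\iota\ a)$.
Suppose that $\iota_{R\times R}$ is injective, that is, $\iota\ m=\iota\ m'$ implies $m=m'$.
If $T$ has a value recursion operator at $R\times R$, then $u=v$ for all $u,v\colon R$.
\end{cor}
\begin{proof}
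With the notation of Theorem \ref{thm:collapse}, we have
$$
\body(\iota\ a_i,h)=\lambda x.\,\iota\ (\body(a_i,h)\ x),
$$
and the right-hand side does not depend on $i$.
Lemma \ref{lem:forced} for $T$ gives $\knot(\iota\ a_1,h)=\knot(\iota\ a_2,h)$, that is, $\iota\ (\knot(a_1,h))=\iota\ (\knot(a_2,h))$.
We cancel $\iota$ and apply both sides to $\snd$.
\end{proof}

The liftings of the reader, writer, state, and exception transformers commute with $\map$.
They also have left inverses, since all types are inhabited: supply an environment or a state, discard the output or the final state, handle an exception by a default value.
So the corollary applies to every stack of these transformers over a continuation monad.
For such stacks it answers Yakeley's question in the negative.

The same example works for the selection monad of Escard\'o and Oliva \cite{eo}, for which $J_RA=(A\rightarrow R)\rightarrow A$ and $\map\ g\ e=\lambda c.\,g\ (e\ (\lambda y.\,c\ (g\ y)))$.

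\begin{thm}
If $J_R$ has a value recursion operator at $R\times R$, then $u=v$ for all $u,v\colon R$.
\end{thm}
\begin{proof}
Keep the family $h$ and delete the outer call of $k$ from $a_1$ and $a_2$:
$$
e_1=\lambda k.\,\pair{u}{\lambda r.\,k\ \pair{v}{\lambda s.\,r}},\qquad
e_2=\lambda k.\,\pair{u}{\lambda r.\,k\ \pair{v}{\lambda s.\,s}}.
$$
Both bodies are equal to $\lambda x.\lambda c.\,\pair{u}{c\ \pair{v}{\fst\ x}}$.
On the other hand, $(\knot(e_1,h)\ \snd)=\pair{u}{u}$ and $(\knot(e_2,h)\ \snd)=\pair{u}{v}$.
We conclude by Lemma \ref{lem:forced}.
\end{proof}

Let us compare this with the earlier examples.
The idea of entering the continuation of a recursive binding twice is present in \cite{bawden,fs,ms}.
There, programs are evaluated under a chosen semantics of recursion.
Here we never need to know how $\mfix$ computes, because its value on $\body(a_1,h)$ is prescribed twice by the laws.
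The failures of left shrinking found by Carlsson and by Moggi and Sabry could not have been avoided by another design that keeps purity.

\section{Choice over domains}\label{sec:domains}

Theorem \ref{thm:collapse} uses a value type that depends on the answer type.
Over domains we can say what happens at every value type.
In this section a {\em domain\/} is a directed complete partial order with a least element $\bot$, maps are Scott continuous, and $\fix$ is the least fixed point.
A domain is {\em flat\/} if it contains no chain $\bot<p<q$.
Monads are taken on the category of domains, or on a full subcategory containing the finite ones, and the laws are read pointwise.

\begin{lem}\label{lem:flat}
Every monad has a value recursion operator at every flat domain.
\end{lem}
\begin{proof}
Put $\mfix\ f=f\ \bot$.
Both sides of left shrinking are then $a\bind\lambda y.\,f\ \bot\ y$.
For purity we need $\fix\ h=h\ \bot$.
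This is clear if $h\ \bot=\bot$.
Otherwise $(h\ \bot)$ is maximal and lies below $\fix\ h$.
\end{proof}

\begin{defi}
A {\em symmetric choice\/} for $T$ is a family of maps $\oplus\colon X\times X\rightarrow TX$ such that
$$
x\oplus x'=x'\oplus x,\qquad \map\ g\ (x\oplus x')=(g\ x)\oplus(g\ x').
$$
\end{defi}

The next lemma compares the two diagonals of a square, which have the same projections.
The same configuration is at the basis of Plotkin's proof that probability does not distribute over nondeterminism, reported in \cite{vw}.

\begin{lem}\label{lem:swap}
Suppose that $T$ has a symmetric choice and a value recursion operator at $A$.
If $\bot<p<q$ in $A$, then $\bot\oplus p=\bot\oplus q$.
\end{lem}
\begin{proof}
For $i\in\{\bot,p\}$ and $j\in\{p,q\}$ define
$$
h_{i,j}\ x=
\begin{cases}
i & \text{if } x=\bot,\\
j & \text{if } \bot<x\leq p,\\
q & \text{if } x\not\leq p.
\end{cases}
$$
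This map is continuous, because $i\leq j\leq q$ and the sets $\{\bot\}$ and $\dn p$ are Scott closed.
Iterating it from $\bot$ we find
$$
\fix\ h_{\bot,j}=\bot,\qquad \fix\ h_{p,j}=j.
$$
Let $B$ be the flat domain obtained by adding a new least element to the set of the four pairs $(i,j)$.
Sending that element to the constant function $\bot$, we get a continuous family $h\colon B\rightarrow A\rightarrow A$.
Put
$$
a_1=(\bot,q)\oplus(p,p),\qquad a_2=(\bot,p)\oplus(p,q).
$$
The values of the two bodies at $x$ are as follows:
$$
\begin{array}{l|ccc}
 & x=\bot & \bot<x\leq p & x\not\leq p\\ \hline
\body(a_1,h)\ x & \bot\oplus p & q\oplus p & q\oplus q\\
\body(a_2,h)\ x & \bot\oplus p & p\oplus q & q\oplus q
\end{array}
$$
They agree by symmetry.
By Lemma \ref{lem:forced}, $\knot(a_1,h)=\knot(a_2,h)$, and this is the equation $\bot\oplus p=\bot\oplus q$.
\end{proof}

\begin{thm}
Let $R$ and $A$ be domains.
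The monad $K_R$ has a value recursion operator at $A$ if and only if $R$ has one element or $A$ is flat.
\end{thm}
\begin{proof}
If $R$ has one element, so has $K_RA$.
If $A$ is flat, we use Lemma \ref{lem:flat}.

Suppose now that $r\neq\bot$ in $R$ and $\bot<p<q$ in $A$.
The formula
$$
(x\oplus x')\ c=
\begin{cases}
\bot & \text{if } c\ x=\bot \text{ and } c\ x'=\bot,\\
r & \text{otherwise}
\end{cases}
$$
is continuous in $x$, $x'$, and $c$, and it defines a symmetric choice.
Let $c$ take the value $\bot$ on $\dn p$ and the value $r$ elsewhere.
Then $(\bot\oplus p)\ c=\bot$ and $(\bot\oplus q)\ c=r$.
By Lemma \ref{lem:swap} there is no operator at $A$.
\end{proof}

\begin{thm}
On continuous domains, each of the Hoare, Plotkin, and probabilistic powerdomain monads has a value recursion operator at $A$ if and only if $A$ is flat.
\end{thm}
\begin{proof}
One direction is Lemma \ref{lem:flat}.
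For the other, let $\bot<p<q$.
In the first two powerdomains the union of two singletons is a symmetric choice.
In the Hoare powerdomain, $\bot\oplus p$ and $\bot\oplus q$ are the distinct closed sets $\dn p$ and $\dn q$.
They are then distinct in the Plotkin powerdomain too, since the canonical map from it to the Hoare powerdomain preserves singletons and unions.
In the probabilistic powerdomain take $x\oplus x'=\frac12\delta_x+\frac12\delta_{x'}$.
The open set $A\setminus\dn p$ has measure $0$ under $\bot\oplus p$ and measure $\frac12$ under $\bot\oplus q$.
In all three cases Lemma \ref{lem:swap} excludes an operator.
\end{proof}

Demonic choice escapes the lemma, because it satisfies $\bot\oplus x=\ret\ \bot$.
In fact it does have value recursion.

Let $A$ be a continuous domain that is compact in its Lawson topology; all Scott domains and all bifinite domains are of this kind.
Let $QA$ be the set of Scott compact upper subsets of $A$, {\em including the empty set}, ordered by reverse inclusion.
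We use the following standard facts \cite{gierz}.
The construction $Q$ is a monad on these domains, with
$$
\ret\ x=\up x,\qquad a\bind f=\bigcup_{y\in a}f\ y.
$$
Directed suprema in $QA$ are intersections.
For each Scott open $V\subseteq A$, the set $\{a\in QA\mid a\subseteq V\}$ is Scott open.

\begin{defi}
For a continuous $f\colon A\rightarrow QA$ we put
$$
\Pre(f)=\{x\in A\mid x\in f\ x\},\qquad \mfix\ f=\up\Pre(f).
$$
\end{defi}

This is the familiar formula for feedback of relations.
What has to be checked is that it stays within the powerdomain and is continuous.

\begin{thm}\label{thm:smyth}
This definition gives a continuous value recursion operator for $Q$ at every Lawson compact continuous domain.
It also satisfies
$$
\begin{array}{ll}
\text{strictness:} & \mfix\ f=\bot \text{ if and only if } f\ \bot=\bot;\\
\text{nesting:} & \mfix\ (\lambda x.\,\mfix\ (\lambda y.\,f\ x\ y))=\mfix\ (\lambda x.\,f\ x\ x);\\
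\text{sliding:} & \mfix\ (\lambda x.\,\map\ g\ (f\ x))=\map\ g\ (\mfix\ (\lambda y.\,f\ (g\ y))).
\end{array}
$$
\end{thm}
\begin{proof}
We first show that $\Pre(f)$ is Lawson closed.
Suppose that $x\notin f\ x$.
The compact upper set $(f\ x)$ is then contained in the open set $A\setminus\dn x$.
Since $A$ is continuous, there is a finite $F\subseteq A\setminus\dn x$ such that $(f\ x)$ is contained in the Scott open set $V$ of elements that are way above some member of $F$.
The set
$$
\{x'\mid f\ x'\subseteq V\}\setminus\up F
$$
is a Lawson open neighborhood of $x$.
It does not meet $\Pre(f)$, because $V\subseteq\up F$.
So $\Pre(f)$ is Lawson closed, hence Lawson compact, hence Scott compact, and $\up\Pre(f)$ belongs to $QA$.

The operator is clearly monotone.
Let $f$ be the supremum of a directed family $(f_i)$, so that $\Pre(f)=\bigcap_i\Pre(f_i)$.
If $z$ belongs to every $\up\Pre(f_i)$, then the sets $\dn z\cap\Pre(f_i)$ form a filtered family of nonempty Lawson closed sets.
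By compactness they have a common point, and so $z\in\up\Pre(f)$.
This proves continuity.

For purity, $\Pre(\lambda x.\,\up(h\ x))$ is the set of prefixed points of $h$, whose least element is $\fix\ h$.
For left shrinking, both sides are the upward closure of $\{x\mid\exists y\in a.\ x\in f\ x\ y\}$.
For strictness, the least element of $QA$ is $A$, so both conditions say that $\bot\in f\ \bot$.

The left-hand side of nesting is the upward closure of the set of those $x$ for which some $y\leq x$ satisfies $y\in f\ x\ y$.
By monotonicity of $f$, such a $y$ satisfies $y\in f\ y\ y$, so $x$ belongs to the right-hand side.
For the opposite inclusion take $y=x$.

The left-hand side of sliding is the upward closure of the set of those $x$ for which some $y\in f\ x$ satisfies $g\ y\leq x$.
Such a $y$ belongs to $f\ (g\ y)$, so $x$ belongs to the right-hand side.
For the opposite inclusion, given $y\in f\ (g\ y)$, take $x=g\ y$.
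\end{proof}

\section{Value recursion and pullbacks}\label{sec:pullbacks}

In each of our counterexamples, two different computations become equal under each of several projections.
We now turn this into a characterization.
We consider monads on sets, and finite value types, so that no question of continuity arises.

Let $T$ be a monad on sets and $A$ a finite poset with a least element.
We carry the order of $A$ over to $TA$ by Barr's relation lifting \cite{barr}.

\begin{defi}
Let $L\subseteq A\times A$ be the order of $A$, with projections $\pi_1,\pi_2\colon L\rightarrow A$.
A function $f\colon A\rightarrow TA$ is {\em monotone\/} if, whenever $x<x'$, there is a witness $w\in TL$ such that $T\pi_1(w)=f\ x$ and $T\pi_2(w)=f\ x'$.
We write $[A,TA]$ for the set of these functions and $[A,A]$ for the set of monotone endofunctions of $A$.

We say that $T$ has {\em finite value recursion\/} if, for each such $A$, there is a function $\mfix\colon[A,TA]\rightarrow TA$ satisfying purity and left shrinking.
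In the latter law $B$ is any set, and $f$ is monotone in its first argument.
\end{defi}

The laws make sense.
If $h\in[A,A]$, then $\ret\circ h$ is monotone.
If each $\lambda x.\,f\ x\ y$ is monotone, with witnesses $w_y$ for $x<x'$, then $a\bind\lambda y.\,w_y$ is a witness for $\lambda x.\,a\bind\lambda y.\,f\ x\ y$.

\begin{lem}\label{lem:joint}
Suppose that $T$ has finite value recursion.
If $\alpha\colon P\rightarrow X$ and $\beta\colon P\rightarrow Y$ are jointly injective maps of finite sets, then $T\alpha$ and $T\beta$ are jointly injective.
\end{lem}
\begin{proof}
Let $t,t'\in TP$ have the same image under $T\alpha$ and under $T\beta$.
If $P$ is empty, the monad laws show that $m\mapsto m\bind\lambda x.\,t$ is a left inverse of $T\alpha$, so $t=t'$.
We assume from now on that $P$ is not empty.

Call a partition $E$ of $P$ {\em good\/} if $t$ and $t'$ have the same image in $T(P/E)$.
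Injections with nonempty domain have left inverses, and so they are preserved by $T$.
Therefore a map $\gamma$ with domain $P$ satisfies $T\gamma(t)=T\gamma(t')$ exactly when the partition into its fibers is good.
In particular the fibers of $\alpha$ form a good partition.

We claim that, if $E$ is good and $C$ is one of its blocks, then the partition obtained by splitting $C$ according to the values of $\beta$ is good.
Let $\varepsilon\colon P\rightarrow P/E$ be the quotient map.
Take for $A$ the disjoint union
$$
A=\{\bot\}+P/E+Y,
$$
in which $\bot$ is least, every element of $P/E$ is below every element of $Y$, and there are no other strict inequalities.
For $p\in P$ define
$$
h\ p\ x=
\begin{cases}
\beta(p) & \text{if } x=C \text{ or } x\in Y,\\
\varepsilon(p) & \text{otherwise.}
\end{cases}
$$
The function $(h\ p)$ is monotone, since $\{C\}\cup Y$ is an upper set and $\varepsilon(p)<\beta(p)$.
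For fixed $x$, the map $p\mapsto h\ p\ x$ is either $\beta$ or $\varepsilon$, followed by an inclusion into $A$.
Neither distinguishes $t$ from $t'$, so $\body(t,h)=\body(t',h)$.

By Lemma \ref{lem:forced}, the map $\gamma(p)=\fix\ (h\ p)$ satisfies $T\gamma(t)=T\gamma(t')$.
The iteration of $(h\ p)$ goes from $\bot$ to $\varepsilon(p)$.
It stops there if $p\notin C$; otherwise it moves on to $\beta(p)$ and stops.
Hence
$$
\gamma(p)=
\begin{cases}
\beta(p) & \text{if } p\in C,\\
\varepsilon(p) & \text{otherwise,}
\end{cases}
$$
and the fibers of $\gamma$ form the partition in the claim.

Starting from the fibers of $\alpha$, we split one block after the other.
Since $\alpha$ and $\beta$ are jointly injective, we end with the partition into singletons.
It is good, which means that $t=t'$.
\end{proof}

Recall that $T$ preserves weak pullbacks if all the comparison maps
$$
T(X\times_Z Y)\longrightarrow TX\times_{TZ}TY
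$$
are surjective, and that it preserves a pullback if the corresponding map is bijective.

\begin{thm}\label{thm:pullback}
Let $T$ be a monad on sets that preserves weak pullbacks.
Then $T$ has finite value recursion if and only if it preserves pullbacks of finite sets.
In that case the operator is unique.
\end{thm}
\begin{proof}
From left to right, apply Lemma \ref{lem:joint} to the two projections of a pullback.
It shows that the comparison map is injective, and we have assumed that it is surjective.

From right to left, let $A$ be a finite poset with a least element and define
$$
\begin{array}{l}
\theta\colon T[A,A]\rightarrow[A,TA]\\
\theta(a)=\lambda x.\,\map\ (\lambda h.\,h\ x)\ a.
\end{array}
$$
We show that $\theta$ is a bijection.

Regard $T$ as a functor from finite sets to sets over $T1$.
It preserves pullbacks and the terminal object, hence all finite limits.
It follows that $T$ sends jointly injective pairs of maps of finite sets to jointly injective pairs.
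Moreover, connected limits of sets over $T1$ are computed as in sets, so $T$ preserves finite connected limits of finite sets.

The set $[A,A]$ is the limit of the following diagram.
There is a copy of $A$ for each $x\in A$, and a copy of $L$ for each pair $x<x'$, with $\pi_1$ and $\pi_2$ going to the copies of $A$ indexed by $x$ and $x'$.
This finite diagram is connected because $A$ has a least element.
So $T[A,A]$ is the limit of its image under $T$.
An element of that limit is a function $f\colon A\rightarrow TA$ together with a witness for each pair $x<x'$.
Witnesses are unique, since $T\pi_1$ and $T\pi_2$ are jointly injective.
The limit is thus $[A,TA]$, and the comparison map is $\theta$.

Now we define
$$
\mfix\ f=\map\ \fix\ (\theta^{-1}(f)).
$$
Purity holds because $\theta(\ret\ h)=\ret\circ h$.
For left shrinking, let $b_y=\theta^{-1}(\lambda x.\,f\ x\ y)$.
In every monad,
$$
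\map\ g\ (a\bind\lambda y.\,b_y)=a\bind\lambda y.\,\map\ g\ b_y.
$$
Taking for $g$ the evaluation at $x$, we get $\theta(a\bind\lambda y.\,b_y)=\lambda x.\,a\bind\lambda y.\,f\ x\ y$.
Taking $g=\fix$, we then get
$$
\mfix\ (\lambda x.\,a\bind\lambda y.\,f\ x\ y)
=a\bind\lambda y.\,\map\ \fix\ b_y
=a\bind\lambda y.\,\mfix\ (\lambda x.\,f\ x\ y).
$$
Finally, every $f\in[A,TA]$ is equal to $\body(\theta^{-1}(f),\lambda h.h)$, so Lemma \ref{lem:forced} leaves no other choice for $(\mfix\ f)$.
\end{proof}

The monads of exceptions, lists, trees, environments, output, and state have polynomial functors, which preserve pullbacks.
For them the theorem gives one description of value recursion at finite types, in place of the separate constructions of \cite{erkok}: the shape of $(f\ x)$ does not depend on $x$, and we take the least fixed point at each position.
The monads of finite sets, finite multisets, and finitely supported distributions preserve weak pullbacks.
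They do not preserve the pullback $2\times 2$, whose two diagonals have the same projections, and so they have no finite value recursion.
The monads of \cite{erkok} live on domains and also allow partially defined shapes, which Theorem \ref{thm:pullback} does not cover.
Theorem \ref{thm:smyth} shows that, over domains, a monad with a symmetric choice can still have an operator.

\end{document}
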